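\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, esint}
\usepackage{enumitem}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\mathcal{D}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\inner}[1]{\left\langle #1 \right\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title[A Short Proof of a Struwe-type Decomposition]{A Short Proof of the Struwe-type Decomposition for Weighted Critical $p$-Laplace Equations}
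\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, for the full range of parameters, of Chernysh's decomposition of Palais-Smale sequences for critical $p$-Laplace equations with Caffarelli-Kohn-Nirenberg weights. A change of unknown places all bubbles in one unweighted space, a single refined inequality locates them, and the equation is applied only to the original sequence.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$, $1<p<n$ and real numbers $a,b$ with $a<(n-p)/p$ and $a\le b<a+1$. Set
\[
d:=\frac{n-p}{p},\qquad \gamma:=d-a>0,\qquad p^\ast:=\frac{np}{n-p},\qquad q:=\frac{np}{n-p(1+a-b)}\in(p,p^\ast].
\]
For an open set $G\subseteq\RR^n$, let $\D_a^{1,p}(G,0)$ be the completion of $C_c^\infty(G)$ for the norm
\[
\norm{u}:=\left(\int\abs{\nabla u}^p\abs{x}^{-ap}\dd x\right)^{1/p},
\]
and let $\D^{1,p}(G)$ be its completion for the unweighted norm $\norm{\nabla u}_p$. Functions are always extended by zero, and integrals with no stated domain are over $\RR^n$. On a bounded domain $\Om\ni 0$, we consider
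\begin{equation}\label{eq:A}\tag{A}
-\operatorname{div}\left(\abs{x}^{-ap}\abs{\nabla u}^{p-2}\nabla u\right)=\abs{x}^{-bq}\abs{u}^{q-2}u\quad\text{in }\Om,\qquad u\in\D_a^{1,p}(\Om,0).
\end{equation}
Its loss of compactness is described by three limiting problems, in which $\HH:=\{x_n>0\}$:
\begin{align}
-\operatorname{div}\left(\abs{x}^{-ap}\abs{\nabla u}^{p-2}\nabla u\right)&=\abs{x}^{-bq}\abs{u}^{q-2}u&&\text{in }\RR^n,& u&\in\D_a^{1,p}(\RR^n,0),\label{eq:B}\tag{B}\\
-\operatorname{div}\left(\abs{\nabla u}^{p-2}\nabla u\right)&=\abs{u}^{p^\ast-2}u&&\text{in }\RR^n,& u&\in\D^{1,p}(\RR^n),\label{eq:C}\tag{C}\\
-\operatorname{div}\left(\abs{\nabla u}^{p-2}\nabla u\right)&=\abs{u}^{p^\ast-2}u&&\text{in }\HH,& u&\in\D^{1,p}(\HH).\label{eq:D}\tag{D}
\end{align}
Solutions are understood in the weak sense. The weighted and unweighted energies are
\[
\phi(u):=\frac1p\norm{u}^p-\frac1q\int\abs{u}^q\abs{x}^{-bq}\dd x,\qquad
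\phi_\infty(u):=\frac1p\norm{\nabla u}_p^p-\frac1{p^\ast}\int\abs{u}^{p^\ast}\dd x.
\]
A sequence $(u_\alpha)$ in $\D_a^{1,p}(\Om,0)$ is a \emph{Palais-Smale sequence} for \eqref{eq:A} if $\phi(u_\alpha)$ is bounded and $\phi'(u_\alpha)\to0$ in the dual of $\D_a^{1,p}(\Om,0)$. No sign condition is imposed.

The aim of this note is to give one short proof of the following two theorems of Chernysh \cite{Chernysh}. The first concerns the case $a<b$ and assumes no regularity of $\partial\Om$.

\begin{thm}[Chernysh]\label{thm:1}
Let $a<b$ and let $(u_\alpha)$ be a Palais-Smale sequence for \eqref{eq:A}. After passing to a subsequence, there exist
\begin{enumerate}[label=(\arabic*)]
\item a solution $v_0$ of \eqref{eq:A};
\item non-trivial solutions $w_1,\dots,w_k$ of \eqref{eq:B}, $k\ge0$, and positive scales $\mu_\alpha^{(j)}\to0$, $1\le j\le k$,
\end{enumerate}
such that, as $\alpha\to\infty$,
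\begin{enumerate}[label=(\roman*)]
\item $u_\alpha-v_0-\sum_{j=1}^k\big(\mu_\alpha^{(j)}\big)^{-\gamma}w_j\big(\cdot/\mu_\alpha^{(j)}\big)\to0$ in $\D_a^{1,p}(\RR^n,0)$;
\item $\norm{u_\alpha}^p\to\norm{v_0}^p+\sum_{j=1}^k\norm{w_j}^p$;
\item $\phi(u_\alpha)\to\phi(v_0)+\sum_{j=1}^k\phi(w_j)$.
\end{enumerate}
\end{thm}

When $a=b$, unweighted bubbles may also appear. They enter through a transform introduced in \cite{Chernysh}. Fix $\eta\in C_c^\infty(\RR^n;[0,1])$ equal to $1$ on $B(0,1/2)$ and to $0$ outside $B(0,1)$. For $y\neq0$ and $\lambda>0$, put
\[
\tau^-_{y,\lambda}v(x):=
\begin{cases}
\lambda^{-\gamma}v\left(\frac{x-y}{\lambda}\right)&\text{if }a=b=0,\\[1ex]
\left(\frac{\lambda}{\abs{y}}\right)^{-b}\lambda^{-\gamma}v\left(\frac{x-y}{\lambda}\right)\eta\left(\frac{2(x-y)}{\abs{y}}\right)&\text{if }a=b\ne0.
\end{cases}
\]

\begin{thm}[Chernysh]\label{thm:2}
Let $a=b$, let $\partial\Om$ be of class $C^1$, and let $(u_\alpha)$ be a Palais-Smale sequence for \eqref{eq:A}. After passing to a subsequence, there exist $v_0$, $w_j$, $\mu_\alpha^{(j)}$ as in items (1)--(2) of Theorem \ref{thm:1}, together with non-trivial $v_1,\dots,v_l\in\D^{1,p}(\RR^n)$, $l\ge0$, points $y_\alpha^{(j)}\in\Om$ and positive scales $\lambda_\alpha^{(j)}\to0$ with $|y_\alpha^{(j)}|/\lambda_\alpha^{(j)}\to\infty$, such that for each $1\le j\le l$ either
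\begin{itemize}
\item $\dist(y_\alpha^{(j)},\partial\Om)/\lambda_\alpha^{(j)}\to\infty$ and $v_j$ solves \eqref{eq:C}, or
\item $\dist(y_\alpha^{(j)},\partial\Om)/\lambda_\alpha^{(j)}$ is bounded and $v_j$ solves \eqref{eq:D} up to a rotation and a translation.
\end{itemize}
Moreover, as $\alpha\to\infty$,
\begin{enumerate}[label=(\roman*)]
\item $u_\alpha-v_0-\sum_{j=1}^k\big(\mu_\alpha^{(j)}\big)^{-\gamma}w_j\big(\cdot/\mu_\alpha^{(j)}\big)-\sum_{j=1}^l\tau^-_{y_\alpha^{(j)},\lambda_\alpha^{(j)}}v_j\to0$ in $\D_a^{1,p}(\RR^n,0)$;
\item $\norm{u_\alpha}^p\to\norm{v_0}^p+\sum_{j=1}^k\norm{w_j}^p+\sum_{j=1}^l\norm{\nabla v_j}_p^p$;
\item $\phi(u_\alpha)\to\phi(v_0)+\sum_{j=1}^k\phi(w_j)+\sum_{j=1}^l\phi_\infty(v_j)$.
\end{enumerate}
\end{thm}

We have restored the factors $1/p$, $1/q$, $1/p^\ast$ in the energies and the exponents $p$ in Theorem \ref{thm:2}(ii). They are missing from the introduction of \cite{Chernysh} but are used in its proofs.

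\begin{rem}\label{rem:extra}
Two further conclusions come with the proof. First, any two bubbles, with centres and scales $(y_\alpha,\lambda_\alpha)$ and $(y'_\alpha,\lambda'_\alpha)$, satisfy
\[
\frac{\lambda_\alpha}{\lambda'_\alpha}+\frac{\lambda'_\alpha}{\lambda_\alpha}+\frac{\abs{y_\alpha-y'_\alpha}}{\lambda_\alpha}\to\infty,
\]
where weighted bubbles have centre $0$. Second, each of $v_0,w_j,v_j$ is an almost everywhere limit of rescalings of $u_\alpha$ itself, so all of them are non-negative if $u_\alpha\ge0$. In that case \eqref{eq:D} does not occur, since it has no non-trivial non-negative solution \cite[Theorem 1.1]{MercuriWillem}.
\end{rem}

The proof in \cite{Chernysh} finds a bubble with a L\'evy concentration function, subtracts it, corrects the difference to a new Palais-Smale sequence on $\Om$, and repeats. This is done once for weighted bubbles and again for unweighted ones, where a pair of cutoff transforms, only approximately inverse to each other, must be estimated at every stage. Our argument differs in three respects.

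\begin{enumerate}[label=(\alph*)]
\item We work with $U=\abs{x}^{-a}u$, which lies in $\D^{1,p}(\RR^n)$. The usual translations and dilations then act exactly, and merely move the pole of a lower order term. The limiting problems correspond to a pole at $0$ or at $\infty$ and are treated together. The transform $\tau^-$ is needed only to put the conclusion in its stated form.
\item Bubbles are found by one inequality (Proposition \ref{prop:refined}), which holds for arbitrary functions. It replaces the concentration function and the small-energy argument, and one of its exponents accounts for the difference between Theorems \ref{thm:1} and \ref{thm:2}.
\item The remainder is never required to be a Palais-Smale sequence or to vanish outside $\Om$. We therefore need no splitting lemma for $\phi'$, no dual norm estimate for a bubble, and no boundary correction.
\end{enumerate}

\subsection{Historical Context}
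For $a=b=0$, the decomposition is due to Struwe \cite{Struwe} when $p=2$ and to Mercuri-Willem \cite{MercuriWillem} for general $p$ and asymptotically non-negative sequences; see Mercuri-Perera \cite{MercuriPerera} for a sign-changing version with half-space bubbles. The weighted problem was studied in Chernysh's thesis \cite{ChernyshThesis} and then in \cite{Chernysh}, which contains the only earlier proof of Theorem \ref{thm:2} for all parameters that we know of. Recently, Mercuri \cite{Mercuri} showed that \eqref{eq:D} has no non-trivial solution when $n=2$.

Each of our ingredients has a precedent. The plan of showing that the profiles of the original sequence are solutions, bounding their number, and finishing with the Br\'ezis-Lieb lemma is that of Palatucci-Pisante \cite{PP2}. They treat the unweighted Hilbert space case and take as input a profile decomposition in the sense of Solimini \cite{Solimini} and G\'erard \cite{Gerard}. Deng-Yang \cite{DengYang} follow a similar route for a Grushin problem with several limiting spaces. We neither quote nor prove such a decomposition, as only finitely many profiles ever arise.

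Refined Sobolev inequalities with Morrey norms appear in Palatucci-Pisante \cite{PP1}, and weighted variants in Li-Yang \cite{LiYang}. Our proof of Proposition \ref{prop:refined} is Hedberg's argument \cite{Hedberg} in the form given by Van Schaftingen \cite{VanSchaftingen}, with his fixed upper bound on the radii replaced by the distance to the origin. Pointwise convergence of gradients comes from the truncation method of Boccardo-Murat \cite{BoccardoMurat}, versions of which are also used in \cite{MercuriWillem, Chernysh}. Finally, the substitution $U=\abs{x}^{-a}u$ is familiar for $p=2$, where it trades the weight for a Hardy potential. Our contribution is to combine these ideas through the moving pole, so that one argument covers all $p,a,b$.

\subsection{Paper structure}
The change of unknown is made in \S\ref{sec:spaces}, and rescalings are discussed in \S\ref{sec:rescale}. In \S\ref{sec:refined} we prove the refined inequality, and in \S\ref{sec:extract} we show that rescaled limits are solutions. Both theorems are proved in \S\ref{sec:proof}.

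\section{Weighted Spaces and Palais-Smale Sequences}\label{sec:spaces}

From now on, $\partial\Om$ is assumed to be $C^1$ if $a=b$, and subsequences are not relabelled. We write $X(G):=\D^{1,p}(G)$, which is a closed subspace of $X:=X(\RR^n)\subset L^{p^\ast}(\RR^n)$.

We shall use the Caffarelli-Kohn-Nirenberg (CKN) inequality $\||x|^{-b}u\|_q\le C\norm{u}$ from \cite{CKN}, along with three textbook facts. A bounded sequence in $X$ has a subsequence converging weakly, in $L^p_\loc$ and almost everywhere. A bounded sequence in $L^s$, $1<s<\infty$, that converges almost everywhere converges weakly. The maximal operator $Mf(y):=\sup_{r>0}\fint_{B(y,r)}\abs{f}$ is bounded on $L^p(\RR^n)$.

We also need Hardy's inequality: for $s<d$ and $u\in C_c^\infty(\RR^n)$,
\begin{equation}\label{eq:hardy}
(d-s)\big\||x|^{-s-1}u\big\|_p\le\big\||x|^{-s}\nabla u\big\|_p.
\end{equation}
It follows by integrating $\operatorname{div}(x\abs{x}^{-(s+1)p})=p(d-s)\abs{x}^{-(s+1)p}$ against $\abs{u}^p$ and applying H\"older's inequality. For $s=0$, it extends to $X$ and holds with the origin replaced by any point.

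\subsection{Removing the Weight}
Given a \emph{pole} $z\in\RR^n\cup\{\infty\}$, define
\[
D_zV:=\nabla V+a\,\frac{x-z}{\abs{x-z}^2}\,V\quad(z\in\RR^n),\qquad D_\infty V:=\nabla V.
\]
By \eqref{eq:hardy}, the operators $D_z:X\to L^p$ are bounded uniformly in $z$. Consequently, for each $V\in X$,
\begin{equation}\label{eq:pole}
D_zV\to D_\infty V\quad\text{in }L^p\quad\text{as }\abs{z}\to\infty,
\end{equation}
since this is clear for $V\in C_c^\infty(\RR^n)$.

\begin{lem}\label{lem:iso}
For every open set $G$, the map $u\mapsto U=\abs{x}^{-a}u$ is an isomorphism from $\D_a^{1,p}(G,0)$ onto $X(G)$, and $\norm{u}=\norm{D_0U}_p$. In particular, $\norm{D_0\,\cdot\,}_p$ is an equivalent norm on $X$.
\end{lem}

\begin{proof}
If $u\in C_c^\infty(G)$, then $\norm{u\,\eta(\cdot/\epsilon)}=O(\epsilon^\gamma)$ as $\epsilon\to0$. Hence $C_c^\infty(G\setminus\{0\})$ is dense in $\D_a^{1,p}(G,0)$ and, taking $a=0$, in $X(G)$. Our map is a bijection of $C_c^\infty(G\setminus\{0\})$, on which $\abs{x}^{-a}\nabla u=D_0U$. Finally, \eqref{eq:hardy} with $s=0$ and $s=a$ gives $\norm{u}\le(1+\abs{a}/d)\norm{\nabla U}_p$ and $\norm{\nabla U}_p\le(1+\abs{a}/\gamma)\norm{u}$.
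\end{proof}

To express the non-linear term in the new unknown, put
\[
\sigma:=(b-a)q=n-dq,\qquad \mathrm{d}\nu:=\abs{x}^{-\sigma}\dd x,\qquad Q(V):=\int_\Om\abs{V}^q\dd\nu.
\]
Note that $\sigma\ge0$, with equality exactly when $a=b$. By the CKN-inequality and Lemma \ref{lem:iso},
\begin{equation}\label{eq:CKN}
\int\abs{u}^q\abs{x}^{-bq}\dd x=\int\abs{U}^q\dd\nu\le C\norm{\nabla U}_p^q\qquad\text{for all }U=\abs{x}^{-a}u\in X.
\end{equation}

\subsection{Palais-Smale Sequences}
For the rest of the paper, fix a Palais-Smale sequence $(u_\alpha)$ for \eqref{eq:A} and let $U_\alpha:=\abs{x}^{-a}u_\alpha\in X(\Om)$. Since
\[
\left(\frac qp-1\right)\norm{u_\alpha}^p=q\phi(u_\alpha)-\inner{\phi'(u_\alpha),u_\alpha}\le C+o(1)\norm{u_\alpha},
\]
the sequence is bounded. Thus $\inner{\phi'(u_\alpha),u_\alpha}\to0$, which gives
\begin{equation}\label{eq:nehari}
\norm{D_0U_\alpha}_p^p=Q(U_\alpha)+o(1),\qquad\phi(u_\alpha)=\left(\frac1p-\frac1q\right)\norm{u_\alpha}^p+o(1).
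\end{equation}
Norms will be split by the following form of the Br\'ezis-Lieb lemma \cite{BrezisLieb}.

\begin{lem}\label{lem:BL}
Let $1<s<\infty$ and let $(f_\alpha)$ be a bounded sequence of scalar or vector-valued functions in $L^s$ of some measure. If $f_\alpha\to f$ almost everywhere and $\tilde f_\alpha\to f$ in $L^s$, then
\[
\|f_\alpha\|_s^s=\|f\|_s^s+\|f_\alpha-\tilde f_\alpha\|_s^s+o(1).
\]
\end{lem}

\begin{proof}
By the triangle inequality, we may assume $\tilde f_\alpha=f$. For $\epsilon>0$, the positive part of $\big||f_\alpha|^s-|f_\alpha-f|^s-|f|^s\big|-\epsilon|f_\alpha-f|^s$ is at most $C_\epsilon\abs{f}^s$, so its integral tends to $0$ by dominated convergence. Now let $\epsilon\to0$.
\end{proof}

\section{Rescalings and Convergence of Domains}\label{sec:rescale}

For $y\in\RR^n$ and $\lambda>0$, let
\[
g_{y,\lambda}V(x):=\lambda^{-d}\,V\left(\frac{x-y}{\lambda}\right).
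\]
These maps form a group of isometries of $X$, with $g_{y,\lambda}^{-1}\,g_{y',\lambda'}=g_{(y'-y)/\lambda,\,\lambda'/\lambda}$. We give this group the topology of $\RR^n\times(0,\infty)$, and write $g_\alpha\to\infty$ if $g_\alpha$ eventually leaves every compact set. Two sequences $(g_\alpha)$ and $(h_\alpha)$ in the group are \emph{separated} if $g_\alpha^{-1}h_\alpha\to\infty$. This relation is symmetric.

\begin{lem}\label{lem:escape}
If $g_\alpha\to\infty$ and $V\in X$, then $g_\alpha V\to0$ in $W^{1,1}_\loc(\RR^n)$.
\end{lem}

\begin{proof}
Let $B$ be a ball. As $\norm{g_\alpha V}_{W^{1,1}(B)}\le C_B\norm{\nabla V}_p$, we may assume that $V$ is smooth with compact support $K$. Then
\[
\norm{g_{y,\lambda}V}_{W^{1,1}(B)}\le C\big(\lambda^{-d}+\lambda^{-n/p}\big)\abs{B\cap(y+\lambda K)}.
\]
The last factor is at most $C\min(1,\lambda^n)$, and $0<d<n/p<n$. So the right-hand side tends to $0$, uniformly in $y$, as $\lambda\to0$ or $\lambda\to\infty$. For bounded $\lambda$, it vanishes once $\abs{y}$ is large.
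\end{proof}

\subsection{Frames}
We single out one kind of rescaling for each of the problems \eqref{eq:A}--\eqref{eq:D}.

\begin{Def}
A \emph{frame} is a sequence $g_\alpha=g_{y_\alpha,\lambda_\alpha}$, with $y_\alpha\in\Om$, of one of the following types:
\begin{enumerate}[label=(\Alph*)]
\item $y_\alpha=0$ and $\lambda_\alpha=1$;
\item $y_\alpha=0$ and $\lambda_\alpha\to0$;
\item $a=b$, $\abs{y_\alpha}/\lambda_\alpha\to\infty$ and $\dist(y_\alpha,\partial\Om)/\lambda_\alpha\to\infty$;
\item $a=b$, $\abs{y_\alpha}/\lambda_\alpha\to\infty$ and $\dist(y_\alpha,\partial\Om)/\lambda_\alpha$ is bounded.
\end{enumerate}
Its domains are $\Om_\alpha:=(\Om-y_\alpha)/\lambda_\alpha$ and its poles are $z_\alpha:=-y_\alpha/\lambda_\alpha$. Its limiting pole is $z:=0$ for types (A), (B) and $z:=\infty$ for types (C), (D).
\end{Def}

Since $\Om$ is bounded, $\lambda_\alpha\to0$ for types (C) and (D) as well. In any frame, we have $(D_0g_\alpha V)(y_\alpha+\lambda_\alpha x)=\lambda_\alpha^{-n/p}D_{z_\alpha}V(x)$, and either $y_\alpha=0$ or $\sigma=0$. A change of variables therefore gives the exact identities
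\begin{equation}\label{eq:scaling}
\norm{D_0g_\alpha V}_p=\norm{D_{z_\alpha}V}_p,\qquad Q(g_\alpha V)=\int_{\Om_\alpha}\abs{V}^q\dd\nu\qquad(V\in X).
\end{equation}

\begin{lem}\label{lem:domain}
Along a subsequence of any frame, there is an open set $G$ such that $\mathbf 1_{\Om_\alpha}\to\mathbf 1_G$ almost everywhere and each compact subset of $G$ lies in $\Om_\alpha$ for large $\alpha$. Here $G=\Om$ for type (A), $G=\RR^n$ for types (B) and (C), and $G$ is a half-space for type (D).
\end{lem}

\begin{proof}
Type (A) is trivial. For types (B) and (C), $\Om_\alpha$ contains a ball about $0$ whose radius tends to infinity. For type (D), we may assume that $y_\alpha\to\bar y\in\partial\Om$. Near $\bar y$, write $\Om=\{\rho>0\}$ with $\rho\in C^1$ and $\nabla\rho(\bar y)\ne0$. Then $\rho(y_\alpha)/\lambda_\alpha$ is bounded, so we may assume it has a limit $t$. Hence $\rho(y_\alpha+\lambda_\alpha x)/\lambda_\alpha\to t+\nabla\rho(\bar y)\cdot x$ locally uniformly, and we take $G:=\{x:t+\nabla\rho(\bar y)\cdot x>0\}$.
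\end{proof}

\subsection{Comparison with the Cutoff Transform}

\begin{lem}\label{lem:tau}
If $a=b$ and $V\in X$, then $\big\|\tau^-_{y,\lambda}V-\abs{x}^ag_{y,\lambda}V\big\|\to0$ as $\epsilon:=\lambda/\abs{y}\to0$.
\end{lem}

\begin{proof}
If $a=0$, the two functions coincide. Otherwise $\tau^-_{y,\lambda}V=\abs{x}^ag_{y,\lambda}(\chi V)$, where
\[
\chi(x):=\abs{\frac{y}{\abs{y}}+\epsilon x}^{-a}\eta(2\epsilon x).
\]
On the support of $\chi$ we have $\epsilon\abs{x}\le1/2$, so $\abs{\chi}\le C$ and $\abs{\nabla\chi}\le C\min(\epsilon,\abs{x}^{-1})$. Also, $\chi\to1$ pointwise as $\epsilon\to0$. Since $V/\abs{x}\in L^p$, dominated convergence gives $\chi V\to V$ in $X$. We conclude by Lemma \ref{lem:iso}.
\end{proof}

\section{A Refined CKN-Inequality}\label{sec:refined}

Let $\kappa:=\sigma/(q-p)$, so that $(d+\kappa)(q-p)=n-dp=p$. For $V\in X$, define
\[
N(V):=\sup\left\{\left(\frac{\lambda}{\abs{y}}\right)^{\kappa}\lambda^d\fint_{B(y,\lambda)}\abs{V}\dd x\;:\;y\in\Om,\ 0<\lambda\le\abs{y}\right\}.
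\]
By H\"older's inequality, $\lambda^d\fint_{B(y,\lambda)}\abs{V}\le C\norm{V}_{p^\ast}$. Thus $N$ is a continuous seminorm on $X$.

\begin{prop}\label{prop:refined}
There is $C>0$ such that $Q(V)\le C\,N(V)^{q-p}\norm{\nabla V}_p^p$ for all $V\in X$.
\end{prop}

\begin{proof}
Both sides are continuous on $X$, so let $V\in C_c^\infty(\RR^n)$. Put $F(y):=M(\abs{\nabla V})(y)+\abs{V(y)}/\abs{y}$. Then $\norm{F}_p\le C\norm{\nabla V}_p$ by the maximal theorem and \eqref{eq:hardy}. Integrating along rays from $y$ gives
\[
\abs{V(y)}\le\fint_{B(y,\lambda)}\abs{V}\dd x+\int_0^\lambda\fint_{B(y,r)}\abs{\nabla V}\dd x\dd r\le\fint_{B(y,\lambda)}\abs{V}\dd x+\lambda F(y).
\]
Given $y\in\Om\setminus\{0\}$ with $V(y)\ne0$, choose $\lambda:=\abs{V(y)}/(2F(y))$. Then $0<\lambda\le\abs{y}$, and so
\[
\tfrac12\abs{V(y)}\le N(V)\abs{y}^\kappa\lambda^{-d-\kappa}.
\]
Raising this to the power $q-p$ and inserting the value of $\lambda$, we find
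\[
\abs{y}^{-\sigma}\abs{V(y)}^q\le2^qN(V)^{q-p}F(y)^p.
\]
It remains to integrate over $\Om$.
\end{proof}

\begin{cor}\label{cor:nonvanishing}
Let $(R_\alpha)$ be bounded in $X$ with $Q(R_\alpha)\not\to0$. Along a subsequence, there are a frame $(h_\alpha)$, a ball $B$ and $c>0$ such that $\int_B|h_\alpha^{-1}R_\alpha|\dd x\ge c$ for all $\alpha$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:refined}, along a subsequence there are $y_\alpha\in\Om$ and $0<\lambda_\alpha\le\abs{y_\alpha}$ for which the product of
\[
\left(\frac{\lambda_\alpha}{\abs{y_\alpha}}\right)^\kappa\qquad\text{and}\qquad\lambda_\alpha^{d-n}\int_{B(y_\alpha,\lambda_\alpha)}\abs{R_\alpha}\dd x=\int_{B(0,1)}\big|g_{y_\alpha,\lambda_\alpha}^{-1}R_\alpha\big|\dd x
\]
stays away from $0$. Both factors are bounded, so both stay away from $0$. Along a further subsequence, one of three cases occurs.
\begin{itemize}
\item $\inf\lambda_\alpha>0$. Take the frame of type (A), and a ball $B$ containing every $B(y_\alpha,\lambda_\alpha)$.
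\item $\lambda_\alpha\to0$ and $\abs{y_\alpha}\le L\lambda_\alpha$ for some $L$. Take $h_\alpha:=g_{0,\lambda_\alpha}$, of type (B), and $B:=B(0,L+1)$.
\item $\abs{y_\alpha}/\lambda_\alpha\to\infty$. The first factor then forces $\kappa=0$, that is, $a=b$. Take $B:=B(0,1)$ and $h_\alpha:=g_{y_\alpha,\lambda_\alpha}$, which is of type (C) or (D) along a subsequence.\qedhere
\end{itemize}
\end{proof}

\section{Solution Extraction}\label{sec:extract}

Apart from \eqref{eq:nehari}, the next result is our only use of the Palais-Smale condition.

\begin{prop}\label{prop:profile}
Let $(g_\alpha)$ be a frame with limiting pole $z$, and let $V_\alpha:=g_\alpha^{-1}U_\alpha$. Along a subsequence, Lemma \ref{lem:domain} holds and there is $V\in X(G)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $V_\alpha\to V$ in $L^p_\loc$ and almost everywhere, and $\nabla V_\alpha\to\nabla V$ almost everywhere in $\RR^n$.
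\item According to the type of the frame, $\abs{x}^aV$ solves \eqref{eq:A}, $\abs{x}^aV$ solves \eqref{eq:B}, $V$ solves \eqref{eq:C}, or $V$ solves \eqref{eq:D} up to a rotation and a translation.
\item The number $E:=\norm{D_zV}_p^p$ equals $\int\abs{V}^q\dd\nu$. If $V\neq0$, then $E\ge E_0$, where $E_0>0$ depends only on $n,p,a,b$.
\end{enumerate}
\end{prop}

When these conclusions hold, we call $V$ the \emph{profile} of the frame and $E$ its \emph{mass}.

\begin{proof}
The functions $V_\alpha\in X(\Om_\alpha)$ are bounded in $X$. We may thus assume that Lemma \ref{lem:domain} holds and that $V_\alpha\to V$ weakly in $X$, in $L^p_\loc$ and almost everywhere. At almost every point outside $G$, both $V_\alpha$ and $\nabla V_\alpha$ vanish for large $\alpha$. In particular, $V=0$ almost everywhere outside $G$.

We claim that $V\in X(G)$. This is trivial if $G=\RR^n$, and it holds for type (A) because $X(\Om)$ is weakly closed. If $G$ is a half-space, we approximate $V$ in $X$ by elements of $C_c^\infty(G)$ by translating it slightly into $G$, multiplying by $\eta(\epsilon x)$ and mollifying. The claim follows, and shows that $\nabla V_\alpha\to0=\nabla V$ almost everywhere outside $G$.

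Write $A(\xi):=\abs{\xi}^{p-2}\xi$. By \eqref{eq:scaling}, $\phi(\abs{x}^ag_\alpha W)=\frac1p\norm{D_{z_\alpha}W}_p^p-\frac1q\int\abs{W}^q\dd\nu$ for $W\in X(\Om_\alpha)$. Differentiating at $W=V_\alpha$, we obtain
\begin{equation}\label{eq:rescaledPS}
\int A(D_{z_\alpha}V_\alpha)\cdot D_{z_\alpha}\psi\dd x-\int\abs{V_\alpha}^{q-2}V_\alpha\psi\dd\nu=\inner{\phi'(u_\alpha),\abs{x}^ag_\alpha\psi}=o(1)\norm{\nabla\psi}_p,
\end{equation}
uniformly over $\psi\in X(\Om_\alpha)$.

\medskip\noindent\emph{Proof of (a).}
Fix $0\le\zeta\in C_c^\infty(G\setminus\{0\})$ with support $K$, and put
\[
\xi_\alpha:=D_{z_\alpha}V_\alpha,\qquad\xi:=D_zV,\qquad\psi_\alpha:=\zeta\arctan(V_\alpha-V),\qquad\zeta_\alpha:=\frac{\zeta}{1+(V_\alpha-V)^2}.
\]
On $K$, the zeroth order coefficient of $D_{z_\alpha}$ converges uniformly to that of $D_z$, which is bounded there. Hence
\[
\xi_\alpha-\xi=\nabla(V_\alpha-V)+o(1)\quad\text{in }L^p(K),
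\]
and in particular $\xi_\alpha\rightharpoonup\xi$ in $L^p(K)$. Since $\arctan(V_\alpha-V)\to0$ boundedly and almost everywhere, we also have
\[
\psi_\alpha\to0\quad\text{in }L^q(\nu),\qquad D_{z_\alpha}\psi_\alpha=\zeta_\alpha(\xi_\alpha-\xi)+o(1)\quad\text{in }L^p.
\]
The functions $\psi_\alpha$ are bounded in $X$ and belong to $X(\Om_\alpha)$ for large $\alpha$. Using them in \eqref{eq:rescaledPS} gives $\int\zeta_\alpha A(\xi_\alpha)\cdot(\xi_\alpha-\xi)\dd x\to0$. Moreover, $\int\zeta_\alpha A(\xi)\cdot(\xi_\alpha-\xi)\dd x\to0$, because $\zeta_\alpha A(\xi)\to\zeta A(\xi)$ in $L^{p/(p-1)}$. Therefore
\[
\int\zeta_\alpha\big(A(\xi_\alpha)-A(\xi)\big)\cdot(\xi_\alpha-\xi)\dd x\to0.
\]
The integrand is non-negative and $\zeta_\alpha\to\zeta$ almost everywhere. So, along a subsequence, $(A(\xi_\alpha)-A(\xi))\cdot(\xi_\alpha-\xi)\to0$ at almost every point of $\{\zeta>0\}$. This expression is at least $(\abs{\xi_\alpha}^{p-1}-\abs{\xi}^{p-1})(\abs{\xi_\alpha}-\abs{\xi})$, so $(\xi_\alpha)$ is bounded at such a point. By the strict monotonicity of $A$, its only cluster value is $\xi$. Thus $\xi_\alpha\to\xi$, and hence $\nabla V_\alpha\to\nabla V$, almost everywhere in $\{\zeta>0\}$. Countably many such sets cover $G\setminus\{0\}$, and a diagonal subsequence satisfies (a).

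\medskip\noindent\emph{Proof of (b) and (c).}
By (a) and boundedness, $A(D_{z_\alpha}V_\alpha)\rightharpoonup A(D_zV)$ in $L^{p/(p-1)}$ and $\abs{V_\alpha}^{q-2}V_\alpha\rightharpoonup\abs{V}^{q-2}V$ in $L^{q/(q-1)}(\nu)$. For fixed $\psi\in C_c^\infty(G)$, we may therefore pass to the limit in \eqref{eq:rescaledPS}, using \eqref{eq:pole} if $z=\infty$:
\[
\int A(D_zV)\cdot D_z\psi\dd x=\int\abs{V}^{q-2}V\psi\dd\nu.
\]
By density, this holds for all $\psi\in X(G)$. If $z=0$, it is the weak form of the weighted equation for $\abs{x}^aV$ in $G$, by Lemma \ref{lem:iso}. If $z=\infty$, then $\sigma=0$ and $q=p^\ast$, so it is the weak form of the unweighted equation for $V$ in $G$. This proves (b). Finally, taking $\psi=V$ and using \eqref{eq:CKN} and Lemma \ref{lem:iso} gives $E=\int\abs{V}^q\dd\nu\le CE^{q/p}$. Since $q>p$, this proves (c).
\end{proof}

\section{The Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof}

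A \emph{system of size} $m\ge0$ consists of a subsequence of $(U_\alpha)$ and pairwise separated frames $(g_\alpha^0),\dots,(g_\alpha^m)$ having profiles $V^0,\dots,V^m$ along it, such that $g_\alpha^0$ is the identity and $V^1,\dots,V^m$ are non-zero. Systems of size $0$ exist by Proposition \ref{prop:profile}, and a system remains one along any further subsequence. We denote the masses by $E^0,\dots,E^m$ and define the remainder
\[
R_\alpha:=U_\alpha-\sum_{j=0}^mg_\alpha^jV^j,
\]
which is bounded in $X$.

\medskip\noindent\textbf{Step 1}. We claim that, along a subsequence, any system satisfies
\begin{equation}\label{eq:split}
\norm{D_0U_\alpha}_p^p=\sum_{j=0}^mE^j+\norm{D_0R_\alpha}_p^p+o(1),\qquad Q(U_\alpha)=\sum_{j=0}^mE^j+Q(R_\alpha)+o(1).
\end{equation}
Let $R_\alpha^j:=U_\alpha-\sum_{i<j}g_\alpha^iV^i$, so that $R_\alpha^0=U_\alpha$ and $R_\alpha^{m+1}=R_\alpha$. Fix $j\le m$, let $z_\alpha,z,\Om_\alpha$ refer to the $j$th frame, and set
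\[
W_\alpha:=(g_\alpha^j)^{-1}R_\alpha^j=(g_\alpha^j)^{-1}U_\alpha-\sum_{i<j}(g_\alpha^j)^{-1}g_\alpha^iV^i.
\]
By Proposition \ref{prop:profile}(a) and Lemma \ref{lem:escape}, along a subsequence $W_\alpha\to V^j$ and $\nabla W_\alpha\to\nabla V^j$ almost everywhere. In view of \eqref{eq:pole} and Lemma \ref{lem:domain}, we may apply Lemma \ref{lem:BL} with $(f_\alpha,\tilde f_\alpha,f)$ equal to
\[
\big(D_{z_\alpha}W_\alpha,\ D_{z_\alpha}V^j,\ D_zV^j\big)\ \text{ in }L^p,\qquad\text{and}\qquad\big(\mathbf 1_{\Om_\alpha}W_\alpha,\ \mathbf 1_{\Om_\alpha}V^j,\ V^j\big)\ \text{ in }L^q(\nu).
\]
Since $g_\alpha^j(W_\alpha-V^j)=R_\alpha^{j+1}$, the identities \eqref{eq:scaling} and Proposition \ref{prop:profile}(c) turn the two conclusions into
\[
\|D_0R_\alpha^j\|_p^p=E^j+\|D_0R_\alpha^{j+1}\|_p^p+o(1),\qquad Q(R_\alpha^j)=E^j+Q(R_\alpha^{j+1})+o(1).
\]
Summing over $j$ gives \eqref{eq:split}.

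\medskip\noindent\textbf{Step 2}. By \eqref{eq:split}, the size of any system satisfies $mE_0\le\sup_\alpha\norm{u_\alpha}^p$. We may therefore fix a system of maximal size, and assume that \eqref{eq:split} holds for it. We claim that $R_\alpha\to0$ in $X$. Comparing \eqref{eq:split} with \eqref{eq:nehari} yields
\[
\norm{D_0R_\alpha}_p^p=Q(R_\alpha)+o(1),
\]
so it suffices to show that $Q(R_\alpha)\to0$. If this fails, Corollary \ref{cor:nonvanishing} provides a subsequence, a frame $(h_\alpha)$ and a ball $B$ with
\begin{equation}\label{eq:newframe}
\int_B|h_\alpha^{-1}R_\alpha|\dd x\ge c>0\qquad\text{for all }\alpha.
\end{equation}

This frame is separated from each $(g_\alpha^j)$. Indeed, $(g_\alpha^j)^{-1}R_\alpha\to0$ in $L^1_\loc$ by Proposition \ref{prop:profile}(a) and Lemma \ref{lem:escape}. If $h_\alpha^{-1}g_\alpha^j$ remained in a compact set along some subsequence, a change of variables would give
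\[
h_\alpha^{-1}R_\alpha=\big(h_\alpha^{-1}g_\alpha^j\big)(g_\alpha^j)^{-1}R_\alpha\to0\quad\text{in }L^1_\loc
\]
along it, contradicting \eqref{eq:newframe}.

Lemma \ref{lem:escape} now shows that $h_\alpha^{-1}U_\alpha-h_\alpha^{-1}R_\alpha=\sum_jh_\alpha^{-1}g_\alpha^jV^j\to0$ in $L^1_\loc$. By Proposition \ref{prop:profile}, the frame $(h_\alpha)$ has a profile $V$ along a subsequence, and \eqref{eq:newframe} gives $\int_B\abs{V}\dd x\ge c$. Adding $(h_\alpha)$ to our system thus produces a larger one. This contradiction proves the claim.

\medskip\noindent\textbf{Step 3}. We return to the original unknown. By Step 2, Lemma \ref{lem:iso}, \eqref{eq:split} and \eqref{eq:nehari},
\begin{equation}\label{eq:final}
\Big\|u_\alpha-\sum_{j=0}^m\abs{x}^ag_\alpha^jV^j\Big\|\to0,\qquad\norm{u_\alpha}^p\to\sum_{j=0}^mE^j,\qquad\phi(u_\alpha)\to\left(\frac1p-\frac1q\right)\sum_{j=0}^mE^j.
\end{equation}
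The function $v_0:=\abs{x}^aV^0$ solves \eqref{eq:A}. For $j\ge1$, the frame $g_\alpha^j=g_{y_\alpha,\lambda_\alpha}$ is separated from the identity, so it is not of type (A).
\begin{itemize}
\item If it is of type (B), then $w:=\abs{x}^aV^j$ is a non-trivial solution of \eqref{eq:B}, and $\abs{x}^ag_\alpha^jV^j=\lambda_\alpha^{-\gamma}w(\cdot/\lambda_\alpha)$ with $\lambda_\alpha\to0$. This is the only possibility when $a<b$.
\item If it is of type (C) or (D), then $v:=V^j$, $y_\alpha$ and $\lambda_\alpha$ satisfy the corresponding alternative of Theorem \ref{thm:2}. By Lemma \ref{lem:tau}, we may replace $\abs{x}^ag_\alpha^jV^j$ with $\tau^-_{y_\alpha,\lambda_\alpha}v$ in \eqref{eq:final}.
\end{itemize}
In these three situations, $E^j$ equals $\norm{v_0}^p$, $\norm{w}^p$ and $\norm{\nabla v}_p^p$, respectively. By Proposition \ref{prop:profile}(c), $(\frac1p-\frac1q)E^j$ equals $\phi(v_0)$, $\phi(w)$ and $\phi_\infty(v)$, respectively. Hence the three limits in \eqref{eq:final} are assertions (i)--(iii) of Theorems \ref{thm:1} and \ref{thm:2}. Remark \ref{rem:extra} follows from the separation of the frames and Proposition \ref{prop:profile}(a). \qed

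\end{document}
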